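# Output-input stability and output feedback stabilization of multivariable nonlinear systems

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper shows that multivariable minimum-phase nonlinear systems can be stabilized by linear output feedback without knowledge of their structure. We consider smooth systems with as many inputs as outputs which are output-input stable, in the sense of Liberzon, Morse and Sontag, whenever sufficiently many integrators are placed at their inputs. We assume no relative degree, normal form, rank condition, affine dependence on the input, or restriction on the high-frequency gain. We prove that these are exactly the systems which a global endogenous feedback makes strongly minimum-phase. We then construct a sequence of linear periodic output feedback controllers, depending only on the number of inputs and one integer, which semiglobally and practically stabilizes every such system for which that integer is large enough. Stability is exponential if the linearization is minimum-phase, and a time-varying version always gives asymptotic stability. In particular, this solves the output feedback problem for invertible output-input stable systems with state-dependent multipliers and nontrivial zero dynamics.

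## I Introduction

A minimum-phase linear system can be stabilized from its output with very little information about the system. This fact underlies high-gain design and much of adaptive control. For single-input/single-output (SISO) nonlinear systems it has a well-developed counterpart, built on zero dynamics [2] and semiglobal output feedback [18]. That theory relies on the relative degree, which multi-input/multi-output (MIMO) systems often lack.

Liberzon, Morse and Sontag [11] proposed *output-input stability* as a minimum-phase property that needs no relative degree. It asks that the state and the input be bounded by the output and its derivatives, up to a decaying term. They showed that for SISO systems analytic in the input this inequality forces a relative degree to exist, and that for MIMO systems it does not. The question remained whether such an inequality is enough to control a MIMO system.

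The known answers concern affine systems on which the structure algorithm of Hirschorn and Singh [8, 17] runs with constant ranks. Liberzon [10] obtained global stabilization by state feedback under this assumption and a surjectivity hypothesis, which Liu [12] recently removed.

Output feedback has needed further restrictions, on the "multipliers" produced by the algorithm and on the high-frequency gain matrix. The multipliers are constant in [20]. In [19, 22] they may depend on the state in a triangular way, but the zero dynamics must be trivial. Wang and Kellett [21] describe the case of nonconstant multipliers and nontrivial zero dynamics as open; see also Isidori's survey of open problems [9]. They solve it when the multipliers depend only on the output and the gain matrix stays close to a known constant matrix.

In this paper we remove these restrictions. Our hypothesis is that the system is output-input stable whenever enough integrators are added at its input. For systems with a smooth left inverse, including those treated in [10, 12, 21], this follows from output-input stability itself (Proposition 1). We prove two results.

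- The hypothesis holds if and only if a globally defined dynamic feedback, which loses no trajectories, makes the system strongly minimum-phase with a uniform relative degree (Theorem 1). No rank condition is assumed. The one that is needed is deduced from the inequality.
- An explicit sequence of *linear* periodic output feedback controllers semiglobally stabilizes all these systems (Theorem 2). For systems with a smooth left inverse, the design uses only the number of inputs and an upper bound on the order of the plant.

Several ingredients are borrowed. The ranks in Section III are those studied in [4], and local decoupling of invertible systems by dynamic feedback goes back to [3]. The idea of a linear periodic controller which probes the plant to estimate an ideal control is due to Miller [14], who used it for linear plants. Model-free sampled-data stabilization of SISO feedback linearizable systems appears in [6]. Our controller runs Landweber's iteration [7], and it evaluates a transposed matrix one entry at a time, as is done in learning control [1]. The passage from a consistent one-step scheme to semiglobal stability is in the spirit of [15].

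The hypothesis is discussed in Section II. Section III shows that it implies global invertibility. Section IV treats state feedback and Section V treats output feedback. Section VI summarizes the results and states what remains open.

## II Definition and preliminary remarks

We study systems
$$\dot x=f(x,u),\qquad y=h(x),\tag{1}$$
with $x\in\mathbb R^n$ and $u,y\in\mathbb R^m$. The maps $f$ and $h$ are $C^\infty$, with $f(0,0)=0$ and $h(0)=0$. Inputs are $C^\infty$ except in Section V.

We write $(a;b)$ for a stacked vector, $\mathbf z^j:=(z;\dot z;\dots;z^{(j)})$, and $\|\cdot\|_{[0,t]}$ for the supremum norm. The classes $\mathcal K_\infty$ and $\mathcal{KL}$ are the usual ones. We often use the fact that a continuous function vanishing at the origin is bounded by a $\mathcal K_\infty$ function of the norm of its argument.

Let $\Sigma_k$ be the system obtained by placing $k$ integrators in front of each input of (1). Its state is $X:=(x;u;\dots;u^{(k-1)})$, its input is $u^{(k)}$, and its output is $y$. In the terminology of [11], $\Sigma_k$ is *output-input stable* if there are $N_k$, $\beta_k\in\mathcal{KL}$ and $\gamma_k\in\mathcal K_\infty$ such that every solution satisfies
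$$|(X(t);u^{(k)}(t))|\le\beta_k(|X(0)|,t)+\gamma_k(\|\mathbf y^{N_k}\|_{[0,t]})\tag{2}$$
as long as it exists. For $k=0$ this is output-input stability of (1).

**Definition 1** The system (1) is *dynamically output-input stable* if there is a $k_0$ such that $\Sigma_k$ is output-input stable for all $k\ge k_0$. An integer $k\ge\max\{k_0,n+1\}$ is then called *admissible*. □

No relation between $N_k$ and $k$ is required.

**Proposition 1** *Suppose that for some $N$, $\beta\in\mathcal{KL}$, $\gamma\in\mathcal K_\infty$ and some smooth map $\alpha$, all solutions of (1) satisfy*
$$|x(t)|\le\beta(|x(0)|,t)+\gamma(\|\mathbf y^N\|_{[0,t]}),\qquad u(t)=\alpha(x(t),\mathbf y^N(t)).$$
*Then (1) is dynamically output-input stable with $k_0=0$.*

PROOF. Differentiate the second relation $k$ times, substituting $\dot x=f(x,\alpha)$. This expresses $\mathbf u^k$ as a smooth function of $(x,\mathbf y^{N+k})$. The function vanishes at the origin, because zero is a solution. Combining it with the first relation gives (2). □

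A structure algorithm which is globally regular and terminates produces such an $\alpha$ [12, Lemma 1]. Proposition 1 therefore covers every output-input stable system in that class, whatever its multipliers, zero dynamics and gain matrix. It also covers singular systems such as the following one, modeled on an example in the preprint version of [10].

**Example 1** Let $Q(x)$ be any smooth invertible $2\times2$ matrix, put $(g_1;g_2):=Q(x)u$, and consider
$$\dot x_1=x_2+x_5g_2,\quad \dot x_2=g_1,\quad \dot x_3=x_4,\quad \dot x_4=g_2,\quad \dot x_5=-x_5+x_1^2,\quad y=(x_1;x_3).$$
We have $x_4=\dot y_2$, $g_2=\ddot y_2$, $x_2=\dot y_1-x_5\ddot y_2$ and
$$g_1=\ddot y_1-x_5y_2^{(3)}-(y_1^2-x_5)\ddot y_2 .$$
The equation for $x_5$ is input-to-state stable with respect to $y_1$, so Proposition 1 applies. The rank of $\partial\dot y/\partial u$ drops at $x_5=0$, so the structure algorithm fails at the origin in its first step. The matrix $Q$ may take both values $I$ and $-I$. □

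**Example 2** Three simple systems show what cannot be expected.

- The system $\dot y=u^2$ is output-input stable but not stabilizable. Thus for the class (1), inequality (2) with $k=0$ alone is not enough.
- The system $\dot x_1=x_1$, $\dot x_2=u$, $y=x$ satisfies (2) for all $k$ and is not stabilizable. Thus we cannot allow more outputs than inputs.
- The system $\ddot y=\dot y^3+u$ satisfies Definition 1, but no continuous time-invariant dynamic output feedback stabilizes it globally [13]. This is why we seek semiglobal output feedback. □

## III Invertibility

In this section (1) is dynamically output-input stable. We first show that it is invertible on a dense set, and then that high derivatives of the input meet no singularities anywhere.

### A. Jets and variations

A *jet* is a sequence $p=(x,u_0,u_1,\dots)$, where $u_i$ stands for $u^{(i)}$. Every function below depends on finitely many entries. An open set of jets is a union of sets defined by open conditions on finitely many entries. Put
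$$D:=f(x,u_0)\frac{\partial}{\partial x}+\sum_{i\ge0}u_{i+1}\frac{\partial}{\partial u_i},\qquad H_j:=D^jh,\qquad \mathbf H^j:=(H_0;\dots;H_j).$$
Then $y^{(j)}=H_j$ along solutions, and $H_j$ depends only on $x,u_0,\dots,u_{j-1}$. We use two facts.

**(A)** *If $i\ge1$ and $j\le2i$, then $\mathbf H^j$ is affine in $(u_i,u_{i+1},\dots)$. The coefficients of these variables depend only on $x,u_0,\dots,u_{j-1-i}$.*

To see this, give the components of $u_i$ weight $i$. By induction, for $j\ge1$ the function $H_j$ is a polynomial in $u_1,u_2,\dots$ of weight at most $j-1$, with coefficients smooth in $(x,u_0)$.

**(B)** *If $i\ge k\ge k_0$, there is an $N$ such that $u_k,\dots,u_i$ are bounded on every set of jets on which $X=(x;u_0;\dots;u_{k-1})$ and $\mathbf H^N$ are bounded.*

To see this, realize a finite part of a jet by a polynomial input and let $t\to0$ in (2). Do so successively for $\Sigma_k,\dots,\Sigma_i$.

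A *variation* is a sequence $\mu=(\mu_0,\mu_1,\dots)$ in $\mathbb R^m$, and
$$dH_j(\mu):=\sum_i\frac{\partial H_j}{\partial u_i}\mu_i .$$
We say that $\mu$ has *order at least $i$* if $\mu_0=\dots=\mu_{i-1}=0$. Let $r_j(p)$ be the rank of the map $\mu\mapsto d\mathbf H^j(\mu)$, so that $r_0=0$. For $j\geq 1$ put
$$W_j(p):=\{dH_j(\mu):d\mathbf H^{j-1}(\mu)=0\}\subset\mathbb R^m .$$
Then $\dim W_j=r_j-r_{j-1}$.

A jet is *$s$-regular* if $r_1,\dots,r_s$ are constant near it. This is a condition on $x,u_0,\dots,u_{s-1}$ only. Since rank is lower semicontinuous and bounded, the $s$-regular jets form an open dense set.

**Lemma 1** *Let $p$ be $s$-regular, $v\in W_s(p)$ and $j\ge s$. Then some variation $\mu$ of order at least $j-s$ satisfies $d\mathbf H^{j-1}(\mu)=0$ and $dH_j(\mu)=v$. In particular, $W_s(p)\subset W_j(p)$.*

PROOF. We may assume that $i:=j-s\ge1$. Take a solution whose jet $p(\tau)$ at $\tau=0$ agrees with $p$ through $u_j$. Since $r_{s-1}$ is constant near $p$, there are smooth functions $\mu_0(\tau),\dots,\mu_{s-1}(\tau)$ which give, at the jet $p(\tau)$,
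$$d\mathbf H^{s-1}=0,\qquad dH_s=v(\tau),\qquad v(0)=v.$$

Consider the linearization of (1) along this solution. Start it from rest at time $\tau$ and apply the input $\mu(t,\tau):=\sum_a\mu_a(\tau)(t-\tau)^a/a!$. Its output is smooth in $(t,\tau)$ and equals
$$\eta(t,\tau)=v(\tau)\frac{(t-\tau)^s}{s!}+O(|t-\tau|^{s+1}).$$
By superposition, the input
$$\int_0^t\mu(t,\tau)\frac{\tau^{i-1}}{(i-1)!}\,d\tau=O(t^i),$$
applied from rest at time $0$, produces the output
$$\int_0^t\eta(t,\tau)\frac{\tau^{i-1}}{(i-1)!}\,d\tau=v\frac{t^j}{j!}+O(t^{j+1}).$$
The derivatives of this input at $t=0$ form the required variation. □

### B. Invertibility on a dense set

**Lemma 2** *At every $n$-regular jet, $W_n=\mathbb R^m$.*

PROOF. *Step 1.* We show that every nonempty open set $\mathcal U$ contains, for some $s$, an $s$-regular jet with $W_s=\mathbb R^m$.

Let $d$ be the largest value of $\dim W_s(p)$ over all $s$ and all $s$-regular $p\in\mathcal U$. Fix $s$ and $p$ attaining it. Let $\mathcal U'\subset\mathcal U$ be a neighborhood of $p$, defined by conditions on finitely many entries, on which $r_1,\dots,r_s$ are constant.

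For $j\ge s$, Lemma 1 gives $\dim W_j\ge d$ on $\mathcal U'$. At the $j$-regular jets of $\mathcal U'$, maximality gives $r_j=r_s+(j-s)d$. These jets are dense and rank is lower semicontinuous, so $r_j\le r_s+(j-s)d$ throughout $\mathcal U'$. Hence
$$W_j=W_s\quad\text{on }\mathcal U'\text{ for all }j\ge s.\tag{3}$$

Suppose that $d<m$. Choose $k\ge k_0$ with $k>ms$, so large that membership in $\mathcal U'$ depends only on $X=(x;u_0;\dots;u_{k-1})$. Keep $X$ fixed at its value at $p$. Then (3) is one fixed subspace $W$.

The variations supported on the indices $k,\dots,2k-1$ form a space of dimension $mk$, on which $d\mathbf H^k=0$. Its image under $d\mathbf H^{2k}$ therefore has dimension at most $r_{2k}-r_k=dk$. The kernel has dimension at least $k>ms$, so it contains a $\mu$ with $\mu_i\ne0$ for some $i\le2k-s$. By (A), $\mathbf H^{2k}$ is constant on the line $p+\theta\mu$, $\theta\in\mathbb R$, while $u_i$ is unbounded on it.

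Now let $j>2k$, and suppose that we have a smooth curve $p(\theta)$ on which $X$ and $\mathbf H^{j-1}$ are constant and $u_i$ is unbounded. The derivative of $H_j$ along the curve lies in $W_j=W$. Thus
$$H_j(p(0))-H_j(p(\theta))\in W.$$
Add to $p(\theta)$ the variation that Lemma 1 assigns to this vector, chosen to depend linearly on the vector. It has order at least $j-s$, and $j\le2(j-s)$. By (A), its effect on $\mathbf H^j$ is exactly linear, with coefficients depending only on $X$. On the new curve $\mathbf H^j$ is therefore constant. Neither $X$ nor $u_i$ has changed, because $j-s>i\geq k$.

By induction, for every $N$ there is a curve on which $X$ and $\mathbf H^N$ are constant and $u_i$ is unbounded. This contradicts (B), so $d=m$.

*Step 2.* Take a neighborhood of a given $n$-regular jet on which $r_1,\dots,r_n$ are constant. By Step 1 and Lemma 1, it has a nonempty open subset on which $W_j=\mathbb R^m$ for all $j\ge s$, for some $s$.

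We claim that at some point of this subset the components of $\mathbf H^n$ have independent differentials, taken with respect to all variables including $x$. Otherwise, on a smaller open set where these differentials have constant rank, there is a relation
$$\sum_{j\le i}\lambda_j\,dH_j=0$$
with smooth row vectors $\lambda_j$ and with $\lambda_i\ne0$. Take its Lie derivative along $D$ $s$ times. The result expresses $\lambda_i\,dH_{i+s}$ through differentials of lower index. Hence $\lambda_i$ annihilates $W_{i+s}=\mathbb R^m$, which is impossible.

The claim gives $m(n+1)\le n+r_n$, that is,
$$\sum_{j=1}^n(m-\dim W_j)\le n-m<n.$$
So $W_j=\mathbb R^m$ for some $j\le n$, and $W_n=\mathbb R^m$ by Lemma 1. Finally, $\dim W_n$ is constant on the original neighborhood. □

### C. Global invertibility

From now on fix an admissible $k$, and put $w:=(u_k;\dots;u_{2k-1})$. By (A),
$$\mathbf H^{2k}=a(X)+T(X)w,\qquad \mathbf H^{2k-1}=a_-(X)+T_-(X)w,\tag{4}$$
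with smooth coefficients and $a(0)=0$. The ranks $r_j$ need not be constant for small $j$, as Example 1 shows. The next lemma says that the matrices in (4) nevertheless have no singularities.

**Lemma 3** *The matrices $T$ and $T_-$ have constant rank. For every $X$, we have $\operatorname{im}T=\operatorname{im}T_-\times\mathbb R^m$, and $T_-w=0$ implies $u_k=0$.*

PROOF. Let $(M,T_*)$ be either $(2k,T)$ or $(2k-1,T_-)$. Let $N\ge2k$ be as in (B) with $i=2k-1$. Fix a closed ball in $X$-space and an $n$-regular $X$ in it.

Given $w$ with $|T_*(X)w|\le1$, complete $(X,w)$ to a jet by zeros. For $j=M+1,\dots,N$ in turn, add a variation of order at least $j-n$ which preserves $\mathbf H^{j-1}$ and makes $H_j=0$. Lemmas 1 and 2 provide this variation, and its effect is exactly linear by (A), since $j\ge2k>2n$. It changes neither $X$ nor $u_k$, since $j-n>k$.

At the final jet, $\mathbf H^N$ is bounded by a constant depending only on the ball. By (B), the block $w'$ of this jet satisfies $|w'|\le C$, where $C$ depends only on the ball. Moreover, $w'$ has the same image under $T_*$ and the same first block as $w$. After scaling we obtain, for all $w$,
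$$\operatorname{dist}(w,\ker T_*)\le C|T_*w|,\qquad |u_k|\le C|T_*w|.$$

The first inequality says that $T_*(X)$ has no singular value in $(0,1/C)$. By density and continuity, this statement and the second inequality hold at every $X$ in the ball. Singular values are continuous and cannot cross the gap, so the rank is constant.

At an $n$-regular $X$, Lemmas 1 and 2 with $j=2k$ give $\operatorname{rank}T=\operatorname{rank}T_-+m$. This equality therefore holds everywhere, which is the statement about the images. □

## IV State feedback

**Definition 2** A smooth dynamic feedback $u=\phi(x,\chi)$, $\dot\chi=\psi(x,\chi,v)$, with $v\in\mathbb R^m$, $\chi$ in a Euclidean space, and $\phi,\psi$ vanishing at the origin, is *endogenous* (cf. [5]) if the following holds. There is a smooth map $\Psi$ with $\Psi(0)=0$ such that $(\chi;v)=\Psi(x,\mathbf u^K)$ gives a one-to-one correspondence between the smooth trajectories of (1) and those of the closed loop. □

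**Theorem 1** *The system (1) is dynamically output-input stable if and only if there are an endogenous feedback, an integer $\nu\ge1$, and functions $\beta\in\mathcal{KL}$, $\gamma\in\mathcal K_\infty$ such that the closed loop satisfies*
$$y^{(\nu)}=v,\qquad |(x(t);\chi(t))|\le\beta(|(x(0);\chi(0))|,t)+\gamma(\|\mathbf y^{\nu-1}\|_{[0,t]}).\tag{5}$$
*Every such system is globally asymptotically stabilized by a smooth dynamic state feedback.*

In the language of [11], (5) says that the closed loop is strongly minimum-phase with relative degree $\{\nu,\dots,\nu\}$.

PROOF. *Sufficiency.* Let $k>K$. Every trajectory of (1) lifts to the closed loop, with $|(x(0);\chi(0))|$ bounded by a $\mathcal K_\infty$ function of $|X(0)|$. Differentiating $u=\phi(x,\chi)$ expresses $\mathbf u^k$ as a smooth function of $(x,\chi,\mathbf v^{k-1})$ which vanishes at the origin. Since $v=y^{(\nu)}$, (5) gives (2).

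*Necessity.* By Lemma 3, $\operatorname{im}T_-(X)$ is a smooth vector bundle over a Euclidean space. It therefore has a smooth orthonormal frame, which we write as the columns of a matrix $E(X)$. For $q=(X;\zeta)$ and $p=(X;w)$ define
$$\xi(q):=a_-(X)+E(X)\zeta,\qquad \pi(p):=(X;E(X)^{\top}T_-(X)w),$$
$$\omega(q,v):=T(X)^+\big((\xi(q);v)-a(X)\big),$$
where $T^+$ is the Moore–Penrose inverse. The map $q\mapsto(X;\xi(q))$ is an embedding, and $\xi(\pi(p))=\mathbf H^{2k-1}(p)$. By Lemma 3, $\omega$ is smooth, and $\omega(q,v)$ is the least-norm solution $w$ of $\mathbf H^{2k}(X,w)=(\xi(q);v)$.

Let $G$ be the vector field on $p$-space given by
$$\dot x=f(x,u_0),\qquad \dot u_i=u_{i+1}\ \ (i<2k-1),\qquad \dot u_{2k-1}=0.\tag{6}$$
Define $F(q,v)$ as the value of $d\pi\cdot G$ at $(X;\omega(q,v))$. We claim that
$$d\pi(p)\,G(p)=F(\pi(p),H_{2k}(p))\quad\text{for all }p.\tag{7}$$
Indeed, the embedding carries the left-hand side to
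$$(f(x,u_0);u_1;\dots;u_k;H_1;\dots;H_{2k}).$$
By Lemma 3, $u_k$ is determined by $X$ and $\mathbf H^{2k-1}$. So this vector does not change when $w$ is replaced by $\omega(\pi(p),H_{2k}(p))$, which proves (7).

The same computation shows that the system $\dot q=F(q,v)$ is (1) in closed loop with a dynamic feedback whose state is $(u_0;\dots;u_{k-1};\zeta)$. Along its solutions, $\xi=\mathbf y^{2k-1}$ and $y^{(2k)}=v$. Since $\pi$ does not depend on $u_{2k-1}$, (7) shows that every smooth trajectory of (1) gives a closed-loop trajectory, through $q=\pi(p)$ and $v=H_{2k}(p)$. Conversely, $q$ and $v$ are determined by $X$ and $\mathbf y^{2k}$. The feedback is thus endogenous.

Add integrators at $v$ so that the total order becomes $\nu:=\max\{2k,N_k+1\}$. The added states are components of $\mathbf y^{\nu-1}$, and $|\zeta|\le|\xi|+|a_-(X)|$. Hence (2) implies (5).

*Stabilization.* Return to $\dot q=F(q,v)$ and put
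$$\Gamma\xi:=-\sum_{j<2k}\binom{2k}{j}\xi_j,\qquad \bar F(q):=F(q,\Gamma\xi(q)).\tag{8}$$
Along $\dot q=\bar F(q)$ we have $(d/dt+1)^{2k}y=0$. Consequently
$$|\xi(t)|+|\mathbf y^{N_k}(t)|\le Ce^{-t/2}|\xi(0)|.$$
Applied on $[0,t]$, inequality (2) bounds $|q(t)|$ by a $\mathcal K_\infty$ function of $|q(0)|$, so solutions exist for all $t\ge0$. Applied on $[t/2,t]$, it then shows that $q(t)\to0$, uniformly for bounded $q(0)$. The origin is globally asymptotically stable for $\bar F$. □

**Remark 1** By (5), the state cannot escape in finite time while $\mathbf y^{\nu-1}$ is bounded. Hence, from any initial state, the output can be made to coincide with any smooth reference after any prescribed positive time. This was proved in [12] under constant rank assumptions. □

## V Output feedback

### A. The controller

The feedback of Section IV needs the model and the state only to solve a linear equation with the coefficients $a(X)$ and $T(X)$. By (4), the affine map $w\mapsto a(X)+T(X)w$ can be evaluated on the plant itself: choose the high derivatives of the input and read the derivatives of the output. This takes so little time that $X$ hardly moves.

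The controller $\mathbb C_\ell$, for a positive integer $\ell$, has the parameters
$$\delta:=1/\ell,\qquad \tau:=1/\ell^5 .$$
It contains the integrators $u_0,\dots,u_{2k-1}$ of (6), and its output is $u=u_0$. The block $w=(u_k;\dots;u_{2k-1})$ can be reset. There are also finitely many auxiliary registers, which are constant between assignments.

The basic operation is an *experiment* $\mathcal E(z)$, for $z\in\mathbb R^{mk}$. Reset $w:=z$, let the loop run for time $2k\tau$, and sample $y$ at intervals $\tau$. Return the forward difference quotients
$$(y;\Delta y;\dots;\Delta^{2k}y),\qquad \Delta y(t):=\frac{y(t+\tau)-y(t)}{\tau},$$
evaluated at the starting time.

Let $\mathbf 1_j$ be the $j$-th unit vector of $\mathbb R^{mk}$, and let $\Gamma$ be the constant matrix in (8). One period of $\mathbb C_\ell$ consists of three steps. In step 2, subscripts $i$ and $j$ denote scalar components.

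1. Run $\mathcal E(w)$ with the current $w$, and let $\hat\xi$ be the first $2k$ blocks of the result. Set $\hat b:=(\hat\xi;\Gamma\hat\xi)$ and $z:=0$.
2. Repeat the following $\ell^2$ times. Set $e:=\hat b-\mathcal E(z)$ and $\hat a:=\mathcal E(0)$. Then, for each $i\le m(2k+1)$ and $j\le mk$, set
$$z_j:=z_j+\delta\,[\mathcal E(e_i\mathbf 1_j)-\hat a]_i .$$
3. Reset $w:=z$, set the auxiliary registers to zero, and let the loop run for time $\delta$.

The schedule is fixed in advance, and every operation is linear in the samples and the controller state. Thus $\mathbb C_\ell$ is a linear periodic sampled-data controller. It depends only on $m$, $k$ and $\ell$, and its dimension does not depend on $\ell$.

### B. Main result and discussion

Let $S$ be the full closed-loop state, consisting of $X$, $w$ and the auxiliary registers. Time $0$ is the beginning of a period. We say that the linearization $(A,B,C_0)$ of (1) at the origin is *minimum-phase* if
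$$\det\begin{pmatrix}A-\lambda I&B\\C_0&0\end{pmatrix}\ne0\qquad\text{whenever }\operatorname{Re}\lambda\ge0.$$

**Theorem 2** *Let (1) be dynamically output-input stable, and let $k$ be admissible. There is a $\beta\in\mathcal{KL}$ with the following property. For all $R,\varepsilon>0$ there is an $\ell_0$ such that the statements below hold for $\ell\ge\ell_0$ and $|S(0)|\le R$.*

1. *With the controller $\mathbb C_\ell$, the solution exists and is bounded on $[0,\infty)$, and*
$$|(x(t);u(t))|\le\beta(|S(0)|,t)+\varepsilon .$$
2. *If the linearization is minimum-phase, then with $\mathbb C_\ell$ we have $|S(t)|\le Ce^{-ct}|S(0)|$, where $C,c>0$ do not depend on $S(0)$.*
3. *If $\mathbb C_{\ell+i}$ is used in the $i$-th period, then the origin is stable and $S(t)\to0$, with no assumption on the linearization.*

The integer $\ell$ plays the role of the gain in classical high-gain feedback. Under the hypotheses of Proposition 1, any $k>n$ is admissible. For instance, part 2 applies to Example 1 with $k=6$, for every choice of $Q$.

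Sampling and resets are not essential.

**Corollary 1** *Given $R$ and $\varepsilon$, parts 1 and 2 of Theorem 2 also hold for a controller*
$$\dot\chi=A_c(t)\chi+B_c(t)y,\qquad u=C_c\chi,$$
*with smooth periodic coefficients and with dimension depending only on $m$ and $k$.*

**Remark 2** A known minimum-phase linearization also allows a smooth time-invariant controller. Such a linearization is stabilizable and detectable, so some linear time-invariant controller stabilizes (1) locally.

Add a timer $\dot\theta=-g(\theta)$. Here $g$ is smooth and positive for $\theta>0$, with $g(\theta)=\theta$ near $0$ and $g(\theta)=1$ for $\theta\ge1$. Start it at a value $\theta_0$. For $\theta\ge2$ use the controller of Corollary 1, with $\theta_0-\theta$ in place of $t$. For $\theta\le1$ use the local controller. Interpolate the matrices smoothly in between, and let idle states decay.

If $\theta_0$ is large, the state is so small at $\theta=2$ that it lies in the local region of attraction at $\theta=1$. The origin is then exponentially stable, and it attracts all states with $|S(0)|\le R$, with $\theta(0)=\theta_0$, and with the local controller initially at zero. □

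### C. Proofs

Let $\varphi_t$ be the flow of $\bar F$, and put
$$\sigma(q):=(X;\omega(q,\Gamma\xi(q))).$$
We regard $\sigma(q)$ as a closed-loop state with zero auxiliary registers, and we let $\pi$ ignore these registers. The maps $\pi$, $\sigma$, $G$ and $\bar F$ are smooth and vanish at the origin. By their definitions,
$$\pi(\sigma(q))=q,\qquad (d\pi\cdot G)(\sigma(q))=\bar F(q).\tag{9}$$

The first lemma shows that one period of $\mathbb C_\ell$ performs one Euler step for $\bar F$.

**Lemma 4** *For each $R$ there is a $C$ such that the following holds for all large $\ell$. A period lasts between $\delta$ and $2\delta$. A solution starting at $S$, with $|S|\le R$, exists throughout the period and satisfies $|S(t)|\le C|S|$ and $|X(t)-X(0)|\le C\delta|S|$. If $S^+$ is its final state, $q=\pi(S)$ and $q^+=\pi(S^+)$, then*
$$|q^+-q-\delta\bar F(q)|\le C\delta^2|S|,\qquad |S^+-\sigma(q^+)|\le C\delta|S|.\tag{10}$$

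PROOF. Evaluate $a$ and $T$ at $X(0)$. Put $b:=(\xi(q);\Gamma\xi(q))$ and $\omega:=T^+(b-a)$. Then $b-a=T\omega$ and $\sigma(q)=(X(0);\omega)$. The vectors $a$, $b$ and $\omega$ are $O(|S|)$, uniformly for $|S|\le R$.

Steps 1 and 2 contain $O(\ell^2)$ experiments, so they last $O(\ell^{-3})$. Suppose that all vectors passed to $\mathcal E$ so far have norm at most $L|S|$, where $L$ will be fixed below. Until then, constants may depend on $L$ and $R$. For large $\ell$ the solution exists, and
$$X(t)=X(0)+O(\ell^{-3}|S|).$$
The quotient $\Delta^jy$ is an average of $y^{(j)}$ over the experiment. During an experiment, $(X;w)$ moves by $O(\tau|S|)$. Hence (4) gives
$$\mathcal E(z)=a+Tz+O(\ell^{-3}|S|).$$

In particular, $\hat b=b+O(\ell^{-3}|S|)$, and $[\mathcal E(e_i\mathbf 1_j)-\hat a]_i$ equals $T_{ij}e_i$ up to the same error. One pass of step 2 therefore replaces $z$ by
$$z+\delta T^\top T(\omega-z)+O(\ell^{-4}|S|).$$
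For large $\ell$ we have $0\le I-\delta T^\top T\le I$, so the errors at most add. After $j\le\ell^2$ passes,
$$z=\omega-(I-\delta T^\top T)^j\omega+O(\ell^{-2}|S|).\tag{11}$$

For large $\ell$, it follows that the next pass has
$$|z|\le2|\omega|+|S|,\qquad |e|\le|b-a|+\|T\||z|+|S|.$$
These bounds do not involve $L$. We can therefore fix $L\ge1$, depending only on $R$, so that our supposition holds for every experiment, by induction.

The vector $\omega$ is orthogonal to $\ker T$. By Lemma 3, the nonzero singular values of $T$ are at least some $c>0$ depending only on $R$. For $j=\ell^2$, the middle term of (11) thus has norm at most $e^{-c^2\ell}|\omega|$. So the run in step 3 starts at $\sigma(q)+O(\delta^2|S|)$.

This run follows $G$ for time $\delta$, which gives
$$S^+=\sigma(q)+\delta G(\sigma(q))+O(\delta^2|S|).$$
Applying $\pi$ and using (9) gives the first inequality in (10). The second follows because $q^+=q+O(\delta|S|)$. The bounds within the period follow from the same estimates. □

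Now allow the $i$-th period to use any index $\ell_i\ge\ell$. Put $t_i:=\sum_{j\le i}1/\ell_j$, and assume that $t_i\to\infty$. Let $S_i$ be the state after $i$ periods, and let $q_i:=\pi(S_i)$. The real time elapsed after $i$ periods lies between $t_i$ and $2t_i$.

**Lemma 5** *For all $R$ and $\Theta$ there is a $C$ such that, for large $\ell$ and $|S_0|\le R$,*
$$|S_i-\sigma(\varphi_{t_i}(q_0))|\le C|S_0|/\ell\qquad\text{whenever }i\ge1\text{ and }t_i\le\Theta .\tag{12}$$

PROOF. Choose $L\ge1$ so that $|\sigma(\varphi_t(\pi(S_0)))|\le(L-1)|S_0|$ for $0\le t\le\Theta$ and $|S_0|\le R$. Suppose that $|S_i|\le L|S_0|$ for $i\le j$, and that $t_{j+1}\le\Theta$.

Apply Lemma 4 with radius $LR$. It shows that $q_0,\dots,q_{j+1}$ are Euler iterates for $\bar F$, with local errors $O(|S_0|/\ell_i^2)$. The exact solution satisfies the same recursion with errors of the same size. Since $\sum_{i\le j+1}\ell_i^{-2}\le\Theta/\ell$, the discrete Gronwall inequality gives
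$$q_{j+1}=\varphi_{t_{j+1}}(q_0)+O(|S_0|/\ell),$$
with a constant independent of $j$. The second inequality in (10) then gives (12) for $i=j+1$. For large $\ell$ this implies $|S_{j+1}|\le L|S_0|$, which completes the induction. □

PROOF OF THEOREM 2. Since $\bar F$ is globally asymptotically stable, there is a $\beta_1\in\mathcal{KL}$ with $\beta_1(r,0)\ge r$ and
$$|\sigma(\varphi_t(\pi(S)))|\le\beta_1(|S|,t).$$

*Part 1.* Choose $r\in(0,R/2]$ with $\beta_1(2r,0)+r\le\varepsilon/2$. Choose $\Theta\ge2$ with $\beta_1(R,\Theta-1)\le r$. Take $\ell$ so large that the right-hand side of (12) is at most $r$. Then
$$|S_i|\le\beta_1(|S_0|,t_i)+r\qquad\text{for }t_i\le\Theta.$$
At the last such index we have $|S_i|\le2r\le R$. Restart the argument there, and keep doing so. All later states satisfy $|S_i|\le\beta_1(2r,0)+r\le\varepsilon/2$. Therefore
$$|S_i|\le\beta_1(|S_0|,t_i)+\varepsilon/2\qquad\text{for all }i.\tag{13}$$

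By Lemma 4, the state is bounded within the periods, and for large $\ell$ the vector $X$ moves by at most $\varepsilon/2$ in each of them. Since $(x;u)$ is part of $X$, part 1 holds with $\beta(\rho,t):=\beta_1(\rho,\max\{t/2-1,0\})$.

*Part 2.* We first show that $d\bar F(0)$ is Hurwitz. Suppose that it has an eigenvalue $\lambda$ with $\operatorname{Re}\lambda\ge0$ and eigenvector $q_*=(X_*;\zeta_*)$. Along $\bar F$, the vector $\xi$ obeys a stable linear equation, so $d\xi(0)q_*=0$. Since $q\mapsto(X;\xi(q))$ is an embedding, $X_*\ne0$.

The integrator equations give $X_*=(x_*;u_*;\lambda u_*;\dots;\lambda^{k-1}u_*)$, so $(x_*;u_*)\ne0$. The plant equation and the identity $\xi_0=h(x)$ give
$$\lambda x_*=Ax_*+Bu_*,\qquad C_0x_*=0.$$
This contradicts the minimum-phase property of the linearization.

Together with global asymptotic stability, this yields $|\sigma(\varphi_t(q_0))|\le C_1e^{-c_1t}|S_0|$ for $|S_0|\le R$. Choose $\Theta\geq 2$ with $C_1e^{-c_1(\Theta-1)}\le1/4$, and then $\ell$ with $C/\ell\le1/4$ in (12). The norm of the state is at least halved over each such horizon. Within a horizon it is at most a fixed multiple of its starting value. This is exponential decay.

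*Part 3.* The sequence $\ell_i=\ell+i$ has $t_i\to\infty$, so (13) applies. We may assume $\varepsilon\le R$, so that $|S_i|\le R$ for all large $i$.

Given $\varepsilon'>0$, the indices $\ell_i$ are, from some $i_*$ on, large enough for (13) to hold with $\varepsilon'$ in place of $\varepsilon$ and with $S_{i_*}$ as initial state. Hence $\limsup_i|S_i|\le\varepsilon'$, which proves convergence.

For small $S_0$, Lemma 4 gives $|S_i|\le C^{i_*}|S_0|$ for $i\le i_*$. Afterwards, $|S_i|\le\beta_1(|S_{i_*}|,0)+\varepsilon'/2$. This proves stability. Lemma 4 extends both conclusions to all times. □

PROOF OF COROLLARY 1. Fix a large $\ell$. With one more register, all instantaneous operations in a period become a finite list of assignments $\rho:=\Lambda$. Here $\rho$ is $w$ or an auxiliary register, and $\Lambda$ is a linear function of $y$ and of the other controller states.

Replace each assignment by an interval of length $\eta$ on which the term $-\kappa(t)(\rho-\Lambda)$ is added to $\dot\rho$. The function $\kappa\ge0$ is smooth, is supported in the interior of the interval, and has integral $1/\eta$. The result is a linear controller with smooth periodic coefficients.

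On such an interval, every variable other than $\rho$ moves by $O(\eta|S|)$. By variation of constants, $\rho$ stays within $O(\eta|S|)$ of a convex combination of the initial values of $\rho$ and $\Lambda$. At the end, the weight of the initial value of $\rho$ is $e^{-1/\eta}$. So the interval performs the assignment up to an error $O(\eta|S|)$, uniformly on bounded sets.

A period contains finitely many such intervals, separated by smooth flows which fix the origin. On any given ball, the conclusions of Lemma 4 therefore persist for small $\eta$, with $C$ replaced by $C+1$. The proofs of parts 1 and 2 used no other property of the controller. □

## VI Conclusions

We showed that output-input stability, once it survives the addition of integrators at the input, is enough to control a square nonlinear system. The inequality alone yields a global dynamic feedback which decouples the system and has stable internal dynamics. It also yields semiglobal stabilization by a linear periodic output feedback which uses no model. For systems with a smooth left inverse, output-input stability as defined in [11] suffices.

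Two limitations should be stated. First, the controller takes high-order differences at a high rate. Theorem 2 establishes what is possible with exact measurements, and we make no claim about performance under noise. Second, we do not know whether every square *affine* output-input stable system satisfies Definition 1. Example 2 shows that this fails for nonaffine systems. In the affine case, the question is open only for systems without a smooth left inverse.
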